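\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Diff}{\operatorname{Diff}}

\title[Purely inseparable ring extensions]{A short proof of the differential characterization of purely inseparable ring extensions}
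\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Buey de Andr\'es and Sulca characterized purely inseparable ring extensions by means of their principal parts and their differential operators. We give a short, self-contained proof of their theorem. After a faithfully flat base change, we write the extension as a quotient of a smallest possible truncated polynomial algebra. A single induction, based on Taylor's formula to first order, shows that the ideal of relations is generated by polynomials in the $p^e$-th powers of the variables for every $e$, and hence is zero.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We fix a prime $p$ and work with nonzero commutative $\mathbb{F}_p$-algebras, which need not be Noetherian.

\medskip

The \textit{exponent} of a ring extension $A\subset C$ is the least $h\geq 0$ with $C^{p^h}\subset A$, when there is one. For $e\geq 0$ we put $C^{[e]}:=A[C^{p^e}]$. A \textit{truncated polynomial algebra} over $A$ is an algebra
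\[
A[X_1,\ldots,X_n]/\langle X_1^{q_1},\ldots,X_n^{q_n}\rangle
\]
in which every $q_i$ is a power of $p$. We allow $q_i=1$, in which case the variable $X_i$ can be dropped. The following terminology is that of \cite{dBS}.

\begin{definition}
Let $A\subset C$ be finite and of finite exponent. It is \textit{purely inseparable} if $C$ is projective over $A$ and, for every prime $\p\subset A$, there is a faithfully flat $A_\p$-algebra $A'$ over which $C\otimes_AA'$ is a truncated polynomial algebra. It is an \textit{$\F$-extension} if $C$ is projective over $C^{[e]}$ for every $e\geq 0$.
\end{definition}

Purely inseparable extensions were studied by Yuan in exponent one (\cite{Yuan}), by Rasala over a field (\cite{Rasala}), and by Pauer in general (\cite{Pauer}). Pauer described them through the modules $\Omega_{C^{[e]}/A}$, and Sancho de Salas through the modules of principal parts $\PP^k_{C/A}$ (see \cite{SanchoA}, \cite{SanchoS}, and the account in \cite{dBS}). Our purpose is to give a simpler proof of the main theorem of del Buey de Andr\'es and Sulca, which brings in the modules of differential operators.

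\begin{thmx}[{\cite[\S 4.3]{dBS}}]\label{main}
For a finite ring extension $A\subset C$ of finite exponent $h$, the following are equivalent.
\begin{enumerate}
\item The extension is purely inseparable.
\item For every $k\geq 0$, the $C$-module $\PP^k_{C/A}$ is projective.
\item For $0\leq e<h$, the $C$-module $\PP^{p^e}_{C/A}$ is projective.
\item The extension is an $\F$-extension and, for every $k\geq 0$, the $C$-submodule $\Diff^k_A(C)$ of $\End_A(C)$ is a direct summand.
\item The extension is an $\F$-extension and, for $0\leq e<h$, the $C$-submodule $\Diff^{p^e}_A(C)$ of $\End_A(C)$ is a direct summand.
\end{enumerate}
\end{thmx}

This is the statement proved in the body of \cite{dBS}. Remark \ref{endpoint} explains a small discrepancy with the wording in its introduction.

The substance of the theorem is that each of (3) and (5) implies (1). In \cite{dBS}, these conditions are transferred from $C$ to $C^{[1]}$. This requires a theorem extending differential operators of arbitrary order from $C^{[1]}$ to $C$, whose proof is a long computation with iterated brackets. The argument also uses the equivalence between $p$-bases and differential bases, the restricted Lie algebra of derivations, and Pauer's structure theorem.

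We need none of these tools, and we keep the ring $C$ fixed during the induction. After a base change we write $C=T/I$, where $T$ is a truncated polynomial algebra chosen as small as possible. Suppose that $I$ is generated by polynomials in $X_1^q,\ldots,X_n^q$, where $q=p^e$. By Taylor's formula, the cokernel of their Jacobian matrix with respect to the $X_i^q$ is a direct summand of $\PP^q_{C/A}$. It is therefore projective: this is immediate under (3), and follows from a short argument in exponent one under (5). But the minimality of $T$ puts the entries of the matrix in the maximal ideal, so the matrix vanishes. Hence $I$ is generated by polynomials in the $X_i^{pq}$. After $h$ steps, $I=0$.

Several ingredients have precedents. Our minimal generators play the role of the normal generating sequences of \cite{Rasala} and \cite{Pauer}. Showing that an ideal of relations is stable under partial derivatives is the method of the proof of the Harper--Yuan theorem in \cite[Theorem 2.4]{dBSV}. Its combination with passage to $p$-th powers is familiar from the structure theorem for finite connected group schemes (\cite[\S 14.4]{Waterhouse}). What we take from \cite{dBS} is indicated at the start of Sections \ref{sec: one} and \ref{sec: higher}. The only results used without proof are textbook facts on projective modules and differentials.

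\subsection{Organization}
Section \ref{sec: prelim} recalls those facts. Section \ref{sec: one} treats derivations in exponent one. Section \ref{sec: higher} contains the induction and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec: prelim}

We recall what we need on projective modules in \S\ref{sub: proj}, and on principal parts in \S\ref{sub: parts}.

\subsection{Projective modules and base change}\label{sub: proj}

\begin{proposition}[{\cite[II, \S 5.2; I, \S 3.6; I, \S 2.10]{Bourbaki}}]\label{standard}
Let $M$ be a finitely generated $A$-module.
\begin{enumerate}
\item[(a)] $M$ is projective if and only if it is flat and finitely presented, if and only if every $M_\p$ is free and the rank is locally constant on $\Spec(A)$.
\item[(b)] If $M$ becomes projective after a faithfully flat base change, then it is projective.
\item[(c)] If $M$ is finitely presented, then $\Hom_A(M,A)$ commutes with flat base change.
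\end{enumerate}
\end{proposition}

Let $A\subset C$ be finite and of finite exponent. All rings between $A$ and $C$ have the same spectrum, so they are local when $A$ is. If $C=A[x_1,\ldots,x_n]$, then $C^{[e]}=A[x_1^{p^e},\ldots,x_n^{p^e}]$. Thus $C^{[e]}$ is finite over $A$ and commutes with flat base change. We shall use the following well-known base change.

\begin{lemma}\label{roots}
Every local ring $A$ has a faithfully flat local extension $A'$ in which every element is a $p$-th power.
\end{lemma}

\begin{proof}
Put $A_0=A$ and $A_{m+1}=A_m[t_a: a\in A_m]/\langle t_a^p-a\rangle$. Each $A_m$ is free over $A$, so $A'=\bigcup_m A_m$ is flat over $A$, and its elements are $p$-th powers. Every element of $A'$ has some $p^m$-th power in $A$. Hence $A\to A'$ is a local map of local rings, and it is faithfully flat.
\end{proof}

\subsection{Principal parts and differential operators}\label{sub: parts}
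A reference for this material is \cite[\S 16]{EGA}. View $C\otimes_AC$ as a $C$-module through the left factor, and let $J$ be the kernel of multiplication $C\otimes_AC\to C$. The module $\PP^k_{C/A}:=(C\otimes_AC)/J^{k+1}$ commutes with base change. Writing $M^*=\Hom_C(M,C)$, we have
\begin{equation}\label{duality}
\Diff^k_A(C)=(\PP^k_{C/A})^*\subset (C\otimes_AC)^*=\End_A(C).
\end{equation}
Operators of order $0$ are multiplications by elements of $C$. If $\varphi$ has order $k\geq 1$ and $b\in C$, then $c\mapsto\varphi(bc)-b\varphi(c)$ has order less than $k$.

Suppose that $A\subset C$ is finite and of finite exponent. Then $J$ is generated by finitely many nilpotent elements $1\otimes x_i-x_i\otimes 1$. So $J$ is nilpotent, and every element of $\End_A(C)$ has finite order. Moreover, $J^{k+1}$ is a finite $C$-module, so $\PP^k_{C/A}$ is finitely presented whenever $C$ is projective over $A$.

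\begin{lemma}\label{taylor}
Let $T=A[X_1,\ldots,X_n]/\langle X_1^{q_1},\ldots,X_n^{q_n}\rangle$ be a truncated polynomial algebra, let $C=T/\langle G\rangle$ for a subset $G\subset T$, and let $x_i\in C$ be the image of $X_i$. Then $\PP^k_{C/A}$ is the quotient of
\[
L^k:=C[Z_1,\ldots,Z_n]/\bigl(\langle Z_1^{q_1},\ldots,Z_n^{q_n}\rangle+\langle Z_1,\ldots,Z_n\rangle^{k+1}\bigr)
\]
by the ideal generated by the elements $f(x+Z)$, $f\in G$. In particular, $\PP^k_{T/A}$ is free over $T$ on the monomials $Z^\alpha$ with $\alpha_i<q_i$ for all $i$ and $|\alpha|\leq k$.
\end{lemma}

\begin{proof}
In $C\otimes_AC=C[X]/\langle X_1^{q_1},\ldots,X_n^{q_n},G\rangle$, substitute $X_i=x_i+Z_i$. Then $X_i^{q_i}=Z_i^{q_i}$ and $J=\langle Z_1,\ldots,Z_n\rangle$.
\end{proof}

\section{Derivations and extensions of exponent one}\label{sec: one}

This section contains two lemmas on derivations and a criterion for $\Omega$ to be free. Only the first lemma, which is classical, is needed for (3)$\Rightarrow$(1). The criterion is a form of the exponent one result of \cite[\S 3.3]{dBS}. Its proof starts with the same normalization of a basis of derivations, which goes back to \cite{Hochschild} and \cite{Yuan}. The rest of the argument in \cite{dBS} is replaced by Lemma \ref{least order}, a relative version of the observation made there that a nontrivial finite projective extension of exponent one has a nonzero derivation.

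A monomial $y^\alpha=y_1^{\alpha_1}\cdots y_r^{\alpha_r}$ is called \textit{reduced} if $\alpha_i<p$ for all $i$.

\begin{lemma}\label{independent}
Let $A\subset B$ be a ring extension. If $y_1,\ldots,y_r\in B$ and $\partial_1,\ldots,\partial_r\in\Der_A(B)$ satisfy $\partial_i(y_j)=\delta_{ij}$, then the reduced monomials $y^\alpha$ are linearly independent over $A$.
\end{lemma}

\begin{proof}
Given a nontrivial relation $\sum a_\beta y^\beta=0$, choose $\alpha$ with $a_\alpha\neq 0$ and $|\alpha|$ maximal. Applying $\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}$ gives $\alpha_1!\cdots\alpha_r!\,a_\alpha=0$, which is impossible as the factorials are units.
\end{proof}

\begin{lemma}\label{least order}
Let $A\subset B$ be finite and of finite exponent, and let $E$ be an intermediate ring. If a nonzero element of $\End_A(B)$ vanishes on $E$, then so does a nonzero element of $\Der_A(B)$.
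\end{lemma}

\begin{proof}
Among the nonzero endomorphisms vanishing on $E$, choose $\varphi$ of least order. This order is positive, since $\varphi(1)=0$. For $b\in B$, the operator
\[
\varphi_b(c):=\varphi(bc)-b\varphi(c)-c\varphi(b)
\]
has smaller order, so it is zero as soon as it vanishes on $E$. Thus $\varphi_b=0$ for $b\in E$. Since $\varphi_b(c)=\varphi_c(b)$, it follows that $\varphi_b$ vanishes on $E$ for every $b\in B$. Hence all the $\varphi_b$ are zero, and $\varphi$ is a derivation.
\end{proof}

\begin{proposition}\label{exponent one}
Let $A\subset B$ be a finite extension of local rings with $B^p\subset A$ and $B$ free over $A$. Suppose that, for some $y_1,\ldots,y_s\in B$, the map
\[
\Der_A(B)\to B^s,\qquad \partial\mapsto(\partial y_1,\ldots,\partial y_s),
\]
is a split injection of $B$-modules. Then $\Omega_{B/A}$ is free over $B$.
\end{proposition}

\begin{proof}
As $B$ is local, $\Der_A(B)$ is free of some rank $r$, and the matrix of the map has an invertible $r\times r$ minor. After renumbering the $y_j$, the map $\partial\mapsto(\partial y_1,\ldots,\partial y_r)$ is therefore an isomorphism onto $B^r$. In particular, there are derivations with $\partial_i(y_j)=\delta_{ij}$ for $i,j\leq r$, and no nonzero derivation vanishes on $E:=A[y_1,\ldots,y_r]$.

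The reduced monomials in $y_1,\ldots,y_r$ span $E$ over $A$. They are independent in $B/\m_AB$ by Lemma \ref{independent}, applied over $A/\m_A$, so they form part of an $A$-basis of $B$. If $E\neq B$, some coordinate function $B\to A\subset B$ vanishes on $E$, contradicting Lemma \ref{least order}. Thus $B=E$. So $dy_1,\ldots,dy_r$ generate $\Omega_{B/A}$, and the $\partial_i$ show that they are independent.
\end{proof}

\section{Extensions of arbitrary exponent}\label{sec: higher}

In \S\ref{sub: local} we carry out the induction over a local ring in which every element is a $p$-th power, and in \S\ref{sub: global} we deduce Theorem \ref{main}. Lemma \ref{summand} takes the place of the extension theorem of \cite[\S 4.2]{dBS}, an earlier form of which is attributed there to Sancho de Salas. The idea of composing retractions in Lemma \ref{operators} comes from \cite[\S 4.3]{dBS}.

\subsection{The relations of a minimal presentation}\label{sub: local}
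In this subsection $A$ is local with $A=A^p$, and $A\subset C$ is a finite extension with $C^{p^h}\subset A$.

For $c\in C$ there is $a\in A$ with $c^{p^h}=a^{p^h}$, that is, $(c-a)^{p^h}=0$. So for some $n$, which we fix, we can write
\[
C=A[x_1,\ldots,x_n],\qquad x_i^{q_i}=0,\qquad q_i\in\{1,p,\ldots,p^h\}.
\]
\textit{We choose the $x_i$ and $q_i$ so that $q_1+\cdots+q_n$ is minimal}, and number them so that $q_1\geq\cdots\geq q_n$. Then
\[
C=T/I,\qquad\text{where}\quad T=A[X_1,\ldots,X_n]/\langle X_1^{q_1},\ldots,X_n^{q_n}\rangle .
\]
Our goal is to prove that $I=0$. Put $I_e:=I\cap T^{[e]}$, so that $C^{[e]}=T^{[e]}/I_e$.

For the next four lemmas, fix $0\leq e<h$ and put $q=p^e$. Let $s$ be the number of indices with $q_i>q$, and write $Y_i=X_i^q$ and $y_i=x_i^q$ for $i\leq s$. Then
\[
T^{[e]}=A[Y_1,\ldots,Y_s]/\langle Y_1^{q_1/q},\ldots,Y_s^{q_s/q}\rangle .
\]
These exponents are divisible by $p$, so $\partial_i:=\partial/\partial Y_i$ is defined on $T^{[e]}$. Let $N_e$ be the submodule of the free module $C^{\oplus s}$ generated by the vectors $(\partial_1g(y),\ldots,\partial_sg(y))$ with $g\in I_e$. The Jacobian presentation of K\"ahler differentials gives
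\begin{equation}\label{jacobian}
M_e:=C^{\oplus s}/N_e\cong C\otimes_{C^{[e]}}\Omega_{C^{[e]}/A},
\end{equation}
where the $i$-th basis vector corresponds to $1\otimes dy_i$.

\begin{lemma}\label{minimal}
We have $N_e\subset\m_CC^{\oplus s}$.
\end{lemma}

\begin{proof}
Suppose that $\partial_jg(y)$ is a unit for some $g=\sum a_\alpha Y^\alpha\in I_e$ and some $j\leq s$. As the $y_i$ are nilpotent, the coefficient of $Y_j$ in $g$ is a unit of $C$, hence of $A$. Choose $b_\alpha\in A$ with $b_\alpha^q=a_\alpha$, and put $u=\sum b_\alpha x^\alpha$. Then $u^q=g(y)=0$, and the coefficient of $x_j$ in this sum is a unit.

Let $\n=\langle x_1,\ldots,x_n\rangle$, a nilpotent ideal with $C=A+\n$. The elements $u-b_0$ and $x_i$ ($i\neq j$) span $\n/\n^2$ over $A$. Their monomials of degree $k$ then span $\n^k/\n^{k+1}$ for every $k$, so they generate the $A$-algebra $C$. We may therefore replace $(x_j,q_j)$ by $(u,q)$. Since $q<q_j$, this contradicts minimality.
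\end{proof}

\begin{lemma}\label{descent}
If $M_e$ is projective, then $I_e=I_{e+1}T^{[e]}$.
\end{lemma}

\begin{proof}
In this case $N_e$ is a direct summand of $C^{\oplus s}$, so it is zero by Lemma \ref{minimal} and Nakayama's lemma. Hence the $\partial_i$ preserve $I_e$ and induce derivations of $C^{[e]}$ over $C^{[e+1]}$. By Lemma \ref{independent}, the reduced monomials $y^\alpha$ are independent over $C^{[e+1]}$. Any $g\in I_e$ can be written as $\sum g_\alpha Y^\alpha$ with $Y^\alpha$ reduced and $g_\alpha\in T^{[e+1]}$. By independence, every $g_\alpha$ maps to zero in $C$, that is, $g_\alpha\in I_{e+1}$.
\end{proof}

\begin{lemma}\label{summand}
If $I=I_eT$, then $M_e$ is isomorphic to a direct summand of the $C$-module $\PP^q_{C/A}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{taylor} with $G=I_e$. In $L^q$ we have $Z_jZ_i^q=0$ for all $i,j$. So the relation given by $g\in I_e$ is
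\[
g(y_1+Z_1^q,\ldots,y_s+Z_s^q)=\sum_{i=1}^s\partial_ig(y)\,Z_i^q,
\]
and the ideal generated by these relations is just their $C$-span. Now $L^q$ has a monomial $C$-basis containing $Z_1^q,\ldots,Z_s^q$. Therefore $\PP^q_{C/A}$ is the direct sum of $M_e$ and the free module on the remaining monomials.
\end{proof}

These three lemmas suffice for principal parts. For differential operators we need one more.

\begin{lemma}\label{operators}
Suppose that $A\subset C$ is an $\F$-extension and that $\Diff^q_A(C)$ is a direct summand of the $C$-module $\End_A(C)$. If $I=I_eT$, then $M_e$ is free.
\end{lemma}

\begin{proof}
Put $B=C^{[e]}$ and $B'=C^{[e+1]}=A[B^p]$, so that $\Omega_{B/A}=\Omega_{B/B'}$ and $\Der_A(B)=\Der_{B'}(B)$. The module $C$ is free over the local ring $B$, and $1$ is part of a basis, so $B$ is a direct summand of the $B$-module $C$. As $C$ is also free over $B'$, so is $B$. Consider the $B$-linear maps
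\[
\Der_A(B)\longrightarrow\Der_A(B,C)=M_e^*\longrightarrow(\PP^q_{C/A})^*\longrightarrow(C\otimes_AC)^*.
\]
All three are split injections: the first because $B$ is a summand of $C$, the second by Lemma \ref{summand}, and the third by hypothesis and \eqref{duality}.

The composite of the last two is dual to a map $C\otimes_AC\to M_e$. This map lifts to $C^{\oplus s}$, because $C\otimes_AC$ is free over $C$. Hence the composite of all three factors through
\[
\Der_A(B)\to B^s,\qquad\partial\mapsto(\partial y_1,\ldots,\partial y_s),
\]
which must then be a split injection as well. By Proposition \ref{exponent one} for $B'\subset B$, the module $\Omega_{B/A}$ is free. So is $M_e$, by \eqref{jacobian}.
\end{proof}

\begin{proposition}\label{local}
If condition \textup{(3)} or condition \textup{(5)} of Theorem \ref{main} holds, then $C\cong T$.
\end{proposition}

\begin{proof}
We have $I=I_0T$. Suppose that $I=I_eT$ for some $e<h$. Then $M_e$ is projective, by Lemma \ref{summand} under (3) and by Lemma \ref{operators} under (5). So $I=I_{e+1}T$ by Lemma \ref{descent}. By induction, $I=I_hT$. But $T^{[h]}=A$ embeds in $C$, so $I_h=0$.
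\end{proof}

\subsection{Proof of the characterization}\label{sub: global}
It remains to pass between the local situation and an arbitrary base.

\begin{proof}[Proof of Theorem \ref{main}]
The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial.

\medskip

(1)$\Rightarrow$(2) and (4). For a truncated polynomial algebra $T$, the modules of principal parts are free by Lemma \ref{taylor}, and $T$ is free over $T^{[e]}$ on the monomials $X^\alpha$ with $\alpha_i<\min(q_i,p^e)$. By Proposition \ref{standard}(b), applied at each prime, $\PP^k_{C/A}$ is flat over $C$ and $C$ is flat over $C^{[e]}$. Both modules are finitely presented. For the first, see \S\ref{sub: parts}. For the second, a surjection onto $C$ from a finite free $C^{[e]}$-module splits over $A$, so its kernel is finitely generated already over $A$. Thus both modules are projective. In particular $C\otimes_AC\to\PP^k_{C/A}$ splits, and so does the dual inclusion \eqref{duality}.

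\medskip

(3) or (5)$\Rightarrow$(1). Let $\p\subset A$ be a prime, and let $A_\p\subset A'$ be given by Lemma \ref{roots}. By flatness, $A'\subset C':=C\otimes_AA'$ is a finite extension with $(C')^{p^h}\subset A'$. It inherits (3), since principal parts commute with base change. It inherits (5), since $C^{[e]}$ commutes with flat base change, and so does \eqref{duality} when $C$ is projective over $A$, by Proposition \ref{standard}(c). By Proposition \ref{local}, $C'$ is a truncated polynomial algebra over $A'$, with exponents $q_i\leq p^h$ depending on $\p$.

It remains to see that $C$ is projective over $A$. This is part of (5), so assume (3). Let $s_e(\p)$ be the number of indices with $q_i>p^e$. By Proposition \ref{standard}(b), $C_\p$ is free over $A_\p$, of rank
\[
q_1\cdots q_n=p^{s_0(\p)+\cdots+s_{h-1}(\p)}.
\]
By Lemma \ref{taylor}, for $e<h$ the rank of the finite projective module $\PP^{p^e}_{C/A}$ at the prime over $\p$ is
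\[
s_e(\p)+\#\{\alpha:\ |\alpha|\leq p^e,\ \ 0\leq\alpha_i<\min(q_i,p^e)\text{ for all }i\}.
\]
This rank is locally constant in $\p$, and its second term depends only on $s_0(\p),\ldots,s_{e-1}(\p)$. By induction on $e$, each $s_e$ is locally constant. Hence so is the rank of $C$, and $C$ is projective by Proposition \ref{standard}(a).
\end{proof}

\begin{remark}\label{endpoint}
In the introduction of \cite{dBS}, the conditions on differential operators ask that $C$ be projective over $C^{[e]}$ only for $e<h$. The theorem proved in \cite[\S 4.3]{dBS} also requires this for $e=h$, as we do, and that case cannot be left out. Take $p=2$, $A=\mathbb{F}_2[t]$ and $C=A[x]/\langle x^2,tx\rangle$, so that $h=1$. Here $J^2=0$, so $\Diff^k_A(C)=\End_A(C)$ for $k\geq 1$, while $\Diff^0_A(C)=C$ is split off by evaluation at $1$. Also $C$ is projective over $C^{[0]}=C$. But $C$ has $t$-torsion, so it is not projective over $A$.
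\end{remark}

\end{document}
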